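\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{starthm}{Theorem \ref{thm:main}$^\star$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\lc}{LC}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A comparison principle for the Minkowski problem}
\author{Claude}
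\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body, and more generally a log-concave function, is determined up to translation by the first variation of its volume. This variation is a linear and increasing functional. Such functionals carry a natural order, and we ask what this order says about the bodies and functions themselves.

We prove that if the surface area measures of two convex bodies in $\RR^n$ satisfy $S_K\le S_L$, then a translate of $L$ is contained in $(|L|/|K|)^{50n^2}K$. We obtain this from a theorem for arbitrary log-concave functions. It follows that the solution of the Minkowski problem, classical or functional, is Lipschitz with respect to relative errors in the data. The constant is $O(n^2)$, and no regularity or position is assumed.

Finally, we show that the best exponent in the comparison principle equals $1$ in the plane, exceeds $1$ from dimension $4$ on, and grows at least linearly with $n$.
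\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $K\subseteq\RR^n$, $n\ge2$, be a convex body, i.e.\ a compact convex set with non-empty interior. We write $|K|$ for its volume, $h_K$ for its support function and $S_K$ for its surface area measure. Our starting point is the classical solution of the Minkowski problem:

\begin{thm}\label{thm:minkowski}
A finite Borel measure on $\Sph^{n-1}$ is of the form $S_K$ if and only if its barycenter is $0$ and it is not concentrated on a great subsphere. The body $K$ is unique up to translation.
\end{thm}

We refer to \cite{Schneider} for this result and for the other standard facts about convex bodies used below. The measure $S_K$ represents the linear and increasing functional $L\mapsto V_1(K,L)=\frac1n\int h_L\dd S_K$, which satisfies Minkowski's inequality $V_1(K,L)^n\ge|K|^{n-1}|L|$.

The Minkowski problem is an elliptic equation, so one would like its uniqueness statement to be a special case of a comparison principle. Assume then that $S_K\le S_L$. For polytopes this means that every facet of $K$ has at most the area of the facet of $L$ with the same outer normal. It follows that $V_1(K,L)\le|L|$, and hence $|K|\le|L|$. However, $K$ need not fit inside $L$, as shown by $K=[0,1]^3$ and $L=[0,2]^2\times[0,\frac12]$. In the other direction, Diskant's inequality (\cite{Diskant}, see Section 7.2 of \cite{Schneider}) implies that for all $K$ and $L$
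\begin{equation}\label{eq:diskant}
L+x\subseteq\frac{nV_1(K,L)}{|K|}K\qquad\text{for some }x\in\RR^n.
\end{equation}
If $S_K\le S_L$ and $|L|=(1+\eps)|K|$ with $\eps$ small, then it improves this factor to $1+O(\eps^{1/n})$. We show that the true dependence on $\eps$ is linear:

\begin{thm}\label{thm:bodies}
Let $K,L\subseteq\RR^n$ be convex bodies with $S_K\le S_L$. Then for some $x\in\RR^n$
\[
L+x\subseteq\left(\frac{|L|}{|K|}\right)^{50n^2}K.
\]
\end{thm}

For $n\ge3$ this is a one-sided phenomenon. Cut two opposite corners of depth $d$ off a cube $K$, and dilate the result just enough to obtain a body $L$ with $S_K\le S_L$. Then $|L|/|K|=1+O(d^{n-1})$, while $K$ sticks out of $L$ by a distance of order $d$.

Theorem \ref{thm:bodies} will follow from a result about functions. Let $\lc_n$ be the class of upper semi-continuous log-concave functions $f:\RR^n\to[0,\infty)$, $f\not\equiv0$, and let $\lc_n^+$ be the subclass where $0<\int f<\infty$. Addition and dilation are given by $(f\star g)(x)=\sup_yf(y)g(x-y)$ and $(\lambda\cdot f)(x)=f(x/\lambda)^\lambda$. For $f=e^{-\psi}$ the support function $h_f$ is the Legendre transform of $\psi$, and $K_f$ is the closure of $\{f>0\}$. A function $f\in\lc_n^+$ has two surface area measures: $\mu_f$ is the push-forward of $f\dd x$ under $\nabla\psi$, and $\nu_f$ is the push-forward of $f\HH^{n-1}|_{\partial K_f}$ under the Gauss map. They appear in the formula
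\[
\delta(f,k):=\lim_{t\to0^+}\frac{\int f\star(t\cdot k)-\int f}{t}=\int_{\RR^n}h_k\dd\mu_f+\int_{\Sph^{n-1}}h_{K_k}\dd\nu_f,
\]
proved under regularity assumptions by Colesanti and Fragal\`a \cite{CF} and in general by Rotem \cite{RotemTV}. By the Riesz type theorem of \cite{RotemRiesz}, every linear and increasing functional on $\lc_n$ with mild finiteness and continuity properties is represented in this way by a pair of measures. That paper asked which pairs come from a function $f$. The answer, which extends the moment measure theorem of Cordero-Erausquin and Klartag \cite{CEK}, is the following:

\begin{thm}[Falah--Rotem \cite{FR}]\label{thm:FR}
Let $\mu$ and $\nu$ be finite Borel measures on $\RR^n$ and $\Sph^{n-1}$. Then $(\mu,\nu)=(\mu_f,\nu_f)$ for some $f\in\lc_n^+$ if and only if $\mu\ne0$, $\mu$ has a finite first moment, $\int y\dd\mu+\int y\dd\nu=0$, and $\mu,\nu$ are not supported on a common hyperplane. The function $f$ is unique up to translation.
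\end{thm}

We can therefore order functions by comparing their functionals:

\begin{defn}
For $f,g\in\lc_n^+$ we write $f\preceq g$ if $\mu_f\le\mu_g$ and $\nu_f\le\nu_g$. We also set
\[
\Lambda(f)=\frac{\int f\log f}{\int f},\qquad\widehat f=e^{1-\Lambda(f)}f,\qquad W(f)=n\log\int f+\Lambda(f).
\]
\end{defn}

By Theorem 5.3 of \cite{RotemRiesz}, $f\preceq g$ holds exactly when $\delta(g,\cdot)-\delta(f,\cdot)$ is increasing on the compactly supported functions in $\lc_n$. The function $\widehat f$ is the multiple of $f$ with $\Lambda=1$. Our main result reads:

\begin{thm}\label{thm:main}
Let $f,g\in\lc_n^+$ satisfy $f\preceq g$. Then $W(f)\le W(g)$, and there exists $x_0\in\RR^n$ such that
\[
\widehat g(x+x_0)\le(\lambda\cdot\widehat f\,)(x)\quad\text{for all }x\in\RR^n,\qquad\text{where }\lambda=e^{50n(W(g)-W(f))}.
\]
\end{thm}

For $f=\oo_K$ we have $\mu_f=|K|\delta_0$, $\nu_f=S_K$ and $W(f)=n\log|K|$. Thus $S_K\le S_L$ implies $\oo_K\preceq\oo_L$, and comparing supports gives Theorem \ref{thm:bodies}. Another immediate consequence is that the Minkowski problem is Lipschitz stable:

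\begin{cor}\label{cor:lip}
Assume that $f,g\in\lc_n^+$ satisfy
\[
e^{-\eps}\mu_f\le\mu_g\le e^\eps\mu_f,\qquad e^{-\eps}\nu_f\le\nu_g\le e^\eps\nu_f,
\]
and set $\lambda=e^{200n^2\eps}$. Then a translate of $\widehat g$ lies below $\lambda\cdot\widehat f$, and a translate of $\widehat f$ lies below $\lambda\cdot\widehat g$. Similarly, if $e^{-\eps}S_K\le S_L\le e^\eps S_K$, then $\lambda K$ contains a translate of $L$ and $\lambda L$ contains a translate of $K$.
\end{cor}

\begin{proof}
We have $e^{-\eps}f\preceq g\preceq e^\eps f$, so $W(g)-W(e^{-\eps}f)\le W(e^\eps f)-W(e^{-\eps}f)=2(n+1)\eps\le4n\eps$. Apply Theorem \ref{thm:main} to $e^{-\eps}f$ and $g$, noting that up to translation $\lambda\cdot\widehat f$ increases with $\lambda$ because $\max\widehat f\ge1$. For bodies, apply Theorem \ref{thm:bodies} to $K'=e^{-\eps/(n-1)}K$ and $L$, and note that $|L|/|K'|\le e^{2n\eps/(n-1)}\le e^{4\eps}$. The remaining claims follow by symmetry.
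\end{proof}

For bodies it is enough that the relative error is small on average:

\begin{thm}\label{thm:Lp}
Let $K,L\subseteq\RR^n$ be convex bodies of equal volume, with the centroid of $K$ at $0$. Assume that $S_L\ge(1-a)S_K$ for a Borel function $a:\Sph^{n-1}\to[0,1]$, and that
\[
\beta:=\left(\frac1{n|K|}\int a^{n-1}h_K\dd S_K\right)^{\frac1{n-1}}\le\frac1{4n^2}.
\]
Then $e^{400n^5\beta}K$ contains a translate of $L$.
\end{thm}

The $L^{n-1}$ norm here cannot be replaced by any smaller $L^p$ norm.

Finally, let $\kappa_n$ be the infimum of the numbers which can replace $50n^2$ in Theorem \ref{thm:bodies}. Boxes show that $\kappa_n\ge1$, and they suggest the clean statement $\kappa_n=1$. This turns out to be false:

\begin{thm}\label{thm:kappa}
We have $\kappa_2=1$. On the other hand, there is an absolute constant $c>0$ such that $\kappa_n\ge1+c(n-1)$ for all $n\ge4$.
\end{thm}

We do not close the gap between $n$ and $n^2$, and we do not determine $\kappa_3$.

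Let us comment on earlier work and on the methods. The stability theorems of Diskant and of Hug and Schneider (\cite{HS}, see Section 8.5 of \cite{Schneider}) measure the absolute error in $S_K$ and give H\"older estimates whose exponent deteriorates with $n$. Stability of moment measures in integral norms was studied by Machado and Ramos \cite{MR}. At the core of our proof is a one-sided bound for the Green function of the linearized problem. Its closest relatives are in K\"ahler geometry, where Guo, Phong and Sturm \cite{GPS} bound Green functions under integrability assumptions on the volume form. Our bound depends on nothing but the dimension. It combines a mean value inequality, obtained from a variant of the classical method of inner parallel bodies, with a spectral gap and with the duality argument familiar from elliptic equations with measure data.

The spectral gap comes from the centered logarithmic Brunn--Minkowski inequality in the recent preprint of Liu, Sun and Xiong \cite{LSX}, which builds on \cite{OpenAI}. It is needed only for the size of the constants (see Remark \ref{rem:FHT}). The device of adding a small multiple of an auxiliary solution, used for Theorem \ref{thm:Lp}, is borrowed from Guedj, Lu and Zeriahi \cite{GLZ}.

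In Section \ref{sec:poly} we reduce Theorem \ref{thm:main} to polyhedra. Section \ref{sec:ineq} contains the mean value inequality and the spectral gap, and Section \ref{sec:proof} completes the proof. Theorems \ref{thm:Lp} and \ref{thm:kappa} are proved in Sections \ref{sec:Lp} and \ref{sec:kappa}.

\section{Epigraphs and polyhedra}\label{sec:poly}

We write points of $\RR^{n+1}$ as $p=(x,t)$. For $f\in\lc_n^+$ let $E_f=\{(x,t):e^{-t}\le f(x)\}$ be the epigraph of $-\log f$. Then $\int f=\int_{E_f}e^{-t}$ and $E_{\lambda\cdot f}=\lambda E_f$. Let $\sigma_f$ be the push-forward of $e^{-t}\HH^n|_{\partial E_f}$ under the Gauss map. This is a finite measure on the closed lower half of $\Sph^n$. Splitting $\partial E_f$ into a graph and a vertical part, we see that
\[
\int\xi\dd\sigma_f=\int\xi(y,-1)\dd\mu_f(y)+\int\xi(y,0)\dd\nu_f(y)
\]
for every continuous $1$-homogeneous function $\xi$. Hence $\sigma_f$ carries the same information as $(\mu_f,\nu_f)$, and our goal takes the following form:

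\begin{starthm}
If $\sigma_f\le\sigma_g$, then $W(f)\le W(g)$ and for some $x_0\in\RR^n$
\[
E_{\widehat g}\subseteq e^{50n(W(g)-W(f))}E_{\widehat f}+(x_0,0).
\]
\end{starthm}

We will use the continuity theorem of \cite{FR}: if $f_j,f\in\lc_n^+$ and $\sigma_{f_j}\to\sigma_f$ weakly (this is called cosmic convergence there), then after suitable translations $-\log f_j$ epi-converges to $-\log f$. Recall that in this case $E_{f_j}\to E_f$ in the sense of Kuratowski, $f_j\to f$ almost everywhere, and $f_j(x)\le Ce^{-c|x|}$ with $C,c>0$ independent of $j$.

\begin{lem}\label{lem:reduce}
It suffices to prove Theorem \ref{thm:main}$^\star$ when $\sigma_f$ and $\sigma_g$ have the same finite support.
\end{lem}

\begin{proof}
Partition the half-sphere into finitely many Borel sets $B$ of diameter at most $1/j$. Given a measure $\tau$, set $v_B=\int_Bu\dd\tau$ and $\tau^{(j)}=\sum_{v_B\ne0}|v_B|\delta_{v_B/|v_B|}$. Then $\int u\dd\tau^{(j)}=\int u\dd\tau$, and $\tau^{(j)}\to\tau$ weakly. Take $\tau=\sigma_g-\sigma_f$. The non-degeneracy condition in Theorem \ref{thm:FR} is open, so for large $j$ there are functions with
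\[
\sigma_{f_j}=\sigma_f^{(j)}+\tfrac1j\tau^{(j)},\qquad\sigma_{g_j}=\sigma_f^{(j)}+\tau^{(j)}.
\]
These measures are ordered and have the same finite support. After translations $f_j\to f$ and $g_j\to g$, and by dominated convergence the values of $\Lambda$ and $W$ converge as well.

Suppose that $E_{\widehat g_j}\subseteq\lambda_jE_{\widehat f_j}+(x_j,0)$ with the asserted $\lambda_j\ge1$. Testing this on a convergent sequence $p_j\in E_{\widehat g_j}$ and using the uniform exponential bound, we see that $(x_j)$ is bounded. The inclusion now passes to the limit along a subsequence.
\end{proof}

Let $u_1,\ldots,u_N$ be the distinct points of this common support. For $z\in\RR^N$ define
\[
P_z=\{p:\ip p{u_i}\le z_i\text{ for all }i\},\qquad Z(z)=\int_{P_z}e^{-t},\qquad m_i(z)=\int_{F_i(z)}e^{-t}\dd\HH^n,
\]
where $F_i(z)=\{p\in P_z:\ip p{u_i}=z_i\}$. Let $\Omega$ be the open set where $Z$ and all the $m_i$ are positive.

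A closed convex set with non-empty interior is the intersection of its supporting half-spaces at any dense set of regular boundary points. Hence every function whose measure $\sigma$ has support $\{u_1,\ldots,u_N\}$ has epigraph $P_z$ for some $z\in\Omega$, and then $\sigma=\sum m_i(z)\delta_{u_i}$. Every other $P_{z'}$ lies in a dilate of this one about an interior point, locally uniformly in $z'$. In particular all the integrals above are finite.

Write $Ub=(\ip b{u_i})_{i=1}^N$ for $b\in\RR^{n+1}$, so that $P_z+b=P_{z+Ub}$. Put
\[
s=-Ue_{n+1}\ge0,\qquad T=U(\RR^n\times\{0\}).
\]
Inequalities, products and powers of vectors in $\RR^N$ are understood coordinatewise. The following facts are standard for the volume of polytopes, and the weight changes little.

\begin{lem}\label{lem:calc}\leavevmode
\begin{enumerate}
\item $Z$ and all the $m_i$ are log-concave on $\RR^N$. The function $Z$ is continuous, and where it is positive it is differentiable with $\nabla Z=m$.
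\item $Z$ is $C^2$ on $\Omega$, and its Hessian $A$ satisfies $A_{ij}\ge0$ for $i\ne j$.
\item Replacing $z$ by $z+Ub$ multiplies $Z$, $m$ and $A$ by $e^{-b_{n+1}}$. In particular, on $\Omega$
\[
m\perp T,\qquad\ip ms=Z,\qquad AT=0,\qquad As=m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The translation rule is clear, and the identities follow by differentiating it.

Log-concavity follows from Pr\'ekopa's theorem. For $m_i$, write the points of $F_i(z)$ as $z_iu_i+q$ with $q\perp u_i$, and note that the integrand is jointly log-concave in $(z,q)$. Continuity of $Z$ follows by dominated convergence. Where $Z>0$, Fubini's theorem gives $\partial_iZ=m_i$, since the $u_i$ are distinct. A concave function with partial derivatives is differentiable, so this proves (1).

In the same way, for $j\ne i$ we have $\partial_jm_i=\frac1{\sin\angle(u_i,u_j)}\int_{F_i\cap F_j}e^{-t}\dd\HH^{n-1}$, understood as $0$ if $u_j=-u_i$. This expression can be discontinuous only if $F_i\cap F_j$ is $(n-1)$-dimensional and lies in a third face $F_k$. On $\Omega$ this is impossible, as a ridge of a polyhedron lies in exactly two facets. The dependence of $m_i$ on $z_i$ is reduced to its dependence on the other variables by translating along $u_i$. Hence $m$ is $C^1$ on $\Omega$.
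\end{proof}

Suppose that $P_z=E_f$. The barycenter of $e^{-t}\oo_{P_z}$ is $(\bar x,1-\Lambda(f))$, where $\bar x$ is the barycenter of $f$. The divergence theorem gives
\begin{equation}\label{eq:div}
\ip mz=\int_{P_z}(n+1-t)e^{-t}=(n+\Lambda(f))Z.
\end{equation}
We call $w\in\Omega$ \emph{centered} if the barycenter of $e^{-t}\oo_{P_w}$ is $0$. Jensen's inequality gives $(\bar x,-\Lambda(f))\in E_f$, so in this case $-e_{n+1}\in P_w$. Thus a centered $w$ satisfies
\begin{equation}\label{eq:centered}
w>0,\qquad s\le w,\qquad\ip mw=(n+1)Z.
\end{equation}

\section{Two inequalities for the linearized problem}\label{sec:ineq}

Fix a centered $w\in\Omega$. When no argument is indicated, $Z$, $m$ and $A$ are evaluated at $w$. For $\varphi\in\RR^N$ we set
\[
\|\varphi\|=\frac1Z\sum_im_i|\varphi_i|,\qquad Q(\varphi)=-\nabla^2\log Z(\varphi,\varphi)=\frac{\ip m\varphi^2}{Z^2}-\frac{\ip\varphi{A\varphi}}Z.
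\]
Note that $Q(\varphi+Ub)=Q(\varphi)$ for all $b\in\RR^{n+1}$.

We begin with a mean value inequality, whose constant does not depend on the dimension. The idea is that pushing the facets inwards by a subsolution cannot enlarge any of them much, no matter how far we push.

\begin{lem}\label{lem:mean}
If $A\varphi\ge-cm$ with $c\ge0$, then $\varphi\le4\left(c+\|\varphi_+\|\right)w$.
\end{lem}

\begin{proof}
The off-diagonal entries of $A$ are non-negative. Hence $(A\varphi_+)_i\ge(A\varphi)_i$ if $\varphi_i>0$, and $(A\varphi_+)_i\ge0$ otherwise. We may therefore replace $\varphi$ by $\varphi_+$ and assume that $\varphi\ge0$, and also that $\varphi\ne0$.

Since $\log m_i$ is concave it lies below its tangent at $w$. So for every $r\ge0$
\[
m_i(w-r\varphi)\le m_i\exp\left(-r\frac{(A\varphi)_i}{m_i}\right)\le m_ie^{cr}.
\]
As long as $Z(w-r\varphi)>0$, its derivative in $r$ is therefore at least $-Z\|\varphi\|e^{cr}$. Take $\tau=\frac1{2(c+\|\varphi\|)}$. Since $\tau\|\varphi\|e^{c\tau}=(\frac12-c\tau)e^{c\tau}\le\frac12$, we conclude that $Z(w-\tau\varphi)\ge Z/2$.

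Let $X$ be a random vector with density $Z^{-1}e^{-t}\oo_{P_w}$. The variable $w_i-\ip X{u_i}$ is non-negative and has mean $w_i$. On the event $X\in P_{w-\tau\varphi}$, which has probability at least $\frac12$, it is at least $\tau\varphi_i$. Hence $\tau\varphi_i\le2w_i$.
\end{proof}

For the second inequality we need the following result. Given a convex body $C\subseteq\RR^d$, $d\ge2$, with $0$ in its interior, set $\mathcal P(C)=\min_{\xi\in\RR^d}\log\int_Ce^{-\ip\xi p}\dd p$.

\begin{thm}[{\cite[Sections 1 and 3]{LSX}}]\label{thm:LSX}
For two such bodies $C_0,C_1$ and $0<\theta<1$, the body
\[
C_\theta=\left\{p:\ip pu\le h_{C_0}(u)^{1-\theta}h_{C_1}(u)^\theta\text{ for all }u\in\Sph^{d-1}\right\}
\]
satisfies $\mathcal P(C_\theta)\ge(1-\theta)\mathcal P(C_0)+\theta\mathcal P(C_1)$.
\end{thm}

\begin{lem}\label{lem:gap}
For every $\varphi\in\RR^N$ there exists $b\in\RR^{n+1}$ with $\|\varphi-Ub\|^2\le(n+1)Q(\varphi)$.
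\end{lem}

\begin{proof}
Let $w'\in\Omega$ be another centered vector. Let $C_0$ and $C_1$ be the intersections of $P_w$ and $P_{w'}$ with the ball of radius $R$ about $0$. Then $C_\theta\subseteq P_{w^{1-\theta}w'^{\theta}}$, so
\[
\log Z\left(w^{1-\theta}w'^{\theta}\right)\ge\mathcal P(C_\theta)\ge(1-\theta)\mathcal P(C_0)+\theta\mathcal P(C_1).
\]
The functions $\xi\mapsto\int_{C_0}e^{-\ip\xi p}$ are continuous, coercive and increasing in $R$. Hence their minima converge to $\inf_\xi\int_{P_w}e^{-\ip\xi p}$. Since $w$ is centered, Jensen's inequality shows that this infimum is attained at $\xi=e_{n+1}$. Thus $\mathcal P(C_0)\to\log Z(w)$ as $R\to\infty$, and likewise $\mathcal P(C_1)\to\log Z(w')$. Differentiating the limiting inequality at $\theta=0$ we get
\begin{equation}\label{eq:logmink}
\frac1Z\sum_im_iw_i\log\frac{w_i'}{w_i}\ge\log\frac{Z(w')}Z.
\end{equation}

Now let $b_\eps=O(\eps)$ be the barycenter of $e^{-t}\oo_{P_{w+\eps\varphi}}$, and put $\Delta=\eps\varphi-Ub_\eps$. Then $w'=w+\Delta$ is centered. We expand \eqref{eq:logmink} to second order in $\Delta$. The linear terms cancel, and we are left with
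\[
\frac1Z\sum_i\frac{m_i\Delta_i^2}{w_i}\le Q(\Delta)+o(\eps^2)=\eps^2Q(\varphi)+o(\eps^2).
\]
By Cauchy--Schwarz and \eqref{eq:centered}, the left hand side is at least $\|\Delta\|^2/(n+1)$. Any limit point $b$ of $b_\eps/\eps$ has the required property.
\end{proof}

\begin{rem}\label{rem:FHT}
Theorem \ref{thm:LSX} is used nowhere else. With an unspecified constant $C_n$ in place of $n+1$, Lemma \ref{lem:gap} also follows from the sharp stability of the Pr\'ekopa--Leindler inequality due to Figalli, van Hintum and Tiba \cite{FHT}. It states that if $G_\pm$ are probability densities, $H(\frac{p+q}2)\ge\sqrt{G_+(p)G_-(q)}$ and $\int H=1+\eta$, then $\int|G_+-G_-(\cdot-b)|\le C_n\sqrt\eta$ for some $b$. Take $G_\pm$ proportional to $e^{-t}\oo_{P_{w\pm\eps\varphi}}$ and $H$ proportional to $e^{-t}\oo_{P_w}$. Then $\eta=\frac12\eps^2Q(\varphi)+o(\eps^2)$, which forces $b=O(\eps)$, and the integral is at least $\|2\eps\varphi-Ub\|+o(\eps)$. So Theorem \ref{thm:main} and its consequences hold independently of \cite{LSX}, with some constants depending only on $n$.
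\end{rem}

\section{The comparison principle}\label{sec:proof}

We first prove the infinitesimal form of the theorem, keeping the notation of the previous section.

\begin{prop}\label{prop:green}
The kernel of $A$ is $T$. Moreover, assume that $\gamma=A\varphi\ge0$ and set $\eps=\ip\gamma w/Z$. Then there exists $\ell\in T$ such that
\[
\varphi-\ell\le(16n+34)\,\eps\,w.
\]
\end{prop}

\begin{proof}
If $A\chi=0$ then $\ip m\chi=\ip s{A\chi}=0$, so $Q(\chi)=0$. By Lemma \ref{lem:gap} we have $\chi=Ub$, and $\ip m\chi=0$ forces $b_{n+1}=0$. Hence $\ker A=T$, and the range of $A$ is $T^\perp$.

Next, let $a\in[-1,1]^N$ satisfy $am\perp T$. We claim that there exists $\chi$ with
\begin{equation}\label{eq:chi}
A\chi=am,\qquad|\chi|\le8(n+2)w.
\end{equation}
Take any solution of $A\chi=am$. The number $c=\ip m\chi/Z=\ip s{am}/Z$ lies in $[-1,1]$, and the vector $cm-am$ is orthogonal both to $T$ and to $s$. Choose $b$ for $\chi$ as in Lemma \ref{lem:gap} and write $y=\|\chi-Ub\|$. Then
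\[
\frac{y^2}{n+1}\le Q(\chi)=\frac{\ip\chi{cm-am}}Z=\frac{\ip{\chi-Ub}{cm-am}}Z\le2y,
\]
so $y\le2(n+1)$. After subtracting an element of $T$ from $\chi$ we may assume that $Ub=c's$ for a number $c'$. Since $\|s\|=1$ we have $|c-c'|\le y$, and hence $\|\chi\|\le2y+1\le4n+5$. Therefore $\|\chi_\pm\|=\frac12(\|\chi\|\pm c)\le2n+3$. Applying Lemma \ref{lem:mean} to $\chi$ and to $-\chi$ proves \eqref{eq:chi}.

Now choose $\ell\in T$ minimizing $\|\varphi-\ell\|$. By the Hahn--Banach theorem there is a vector $a$ as above with $\|\varphi-\ell\|=\ip{am}\varphi/Z$. Using \eqref{eq:chi}, the symmetry of $A$ and the positivity of $\gamma$, we obtain
\[
\|\varphi-\ell\|=\frac{\ip\chi\gamma}Z\le8(n+2)\eps.
\]
Also $\ip m{\varphi-\ell}/Z=\ip s\gamma/Z\le\eps$ by \eqref{eq:centered}. Hence $\|(\varphi-\ell)_+\|\le\frac12(8n+17)\eps$. As $A(\varphi-\ell)\ge0$, another application of Lemma \ref{lem:mean} finishes the proof.
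\end{proof}

It remains to integrate this bound along a segment of measures.

\begin{proof}[Proof of Theorem \ref{thm:main}$^\star$]
By Lemma \ref{lem:reduce} we may assume that $\sigma_f=\sum m_i^0\delta_{u_i}$ and $\sigma_g=\sum(m_i^0+\gamma_i)\delta_{u_i}$, where $m^0>0$, $\gamma\ge0$ and $m^0,\gamma\perp T$. By Theorem \ref{thm:FR}, the map $z\mapsto m(z)$ is a bijection from $\Omega\cap T^\perp$ onto the set of positive vectors in $T^\perp$. Every $z\in\Omega$ can be centered by a translation, so by Proposition \ref{prop:green} this map is a $C^1$ diffeomorphism. We thus have a $C^1$ path $z=z(r)$, $0\le r\le1$, with $m(z(r))=m^0+r\gamma$.

Write $P_{z(r)}=E_{f_r}$, so that $f_0$ and $f_1$ are translates of $f$ and $g$. Below all quantities refer to $f_r$, and a dot denotes the derivative in $r$. The epigraph of $\widehat f_r$ is $P_{\widehat z}$, where $\widehat z=z+(1-\Lambda)s$. This vector differs from a centered vector $w=w(r)$ by an element of $T$.

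We have $A\dot z=\gamma$ and $\dot Z=\ip m{\dot z}=\ip\gamma s$. Differentiating \eqref{eq:div} gives
\[
\dot\Lambda=\frac{\ip\gamma z}Z+(1-n-\Lambda)\frac{\dot Z}Z,
\]
and therefore
\[
\dot W=\dot\Lambda+n\frac{\dot Z}Z=\frac{\ip\gamma{\widehat z}}Z=\frac{\ip\gamma w}Z\ge0.
\]
In particular $W(f)\le W(g)$. Since $s\le w$ we also have $\dot Z/Z\le\dot W$, and so $-\dot\Lambda\le(n-1)\dot W$.

The matrix $A/Z$ is the same at $z$ and at $w$. Hence Proposition \ref{prop:green} applies to $\varphi=\dot z$ with $\eps=\dot W$. For every $v\ge0$ with $v\perp T$ it gives
\[
\frac{\dd}{\dd r}\ip v{\widehat z}=\ip v{\dot z-\dot\Lambda s}\le(17n+33)\dot W\ip vw\le50n\,\dot W\ip v{\widehat z}.
\]
Setting $\lambda=e^{50n(W(g)-W(f))}$ and integrating, we get $\ip v{\widehat z(1)-\lambda\widehat z(0)}\le0$ for all such $v$. By Farkas' lemma $\widehat z(1)\le\lambda\widehat z(0)+U(x_0,0)$ for some $x_0\in\RR^n$. This implies the desired inclusion.
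\end{proof}

\section{Errors which are small on average}\label{sec:Lp}

To prove Theorem \ref{thm:Lp} we enlarge $L$ slightly, until its surface area measure dominates $S_K$. We need a local form of the Brunn--Minkowski inequality. It is the real analogue of an inequality of Dinew \cite{Dinew}, and we include the short proof. Write $\Theta(p,q)=(p^{1/(n-1)}+q^{1/(n-1)})^{n-1}$.

\begin{lem}\label{lem:local}
Let $\tau$ be a finite Borel measure on $\Sph^{n-1}$, and let $p,q\ge0$ be Borel functions. If two convex bodies satisfy $S_L\ge p\tau$ and $S_M\ge q\tau$, then $S_{L+M}\ge\Theta(p,q)\tau$.
\end{lem}

\begin{proof}
Partition the sphere into finitely many Borel sets $B$ of diameter at most $1/j$, and choose $u_B\in B$. Adding one atom of mass $O(1/j)$ to $\sum S_L(B)\delta_{u_B}$ moves its barycenter to $0$. For large $j$ the result is the surface area measure of a polytope $L_j$, and $L_j\to L$ after translations (see Section 8.5 of \cite{Schneider}). Define $M_j$ in the same way.

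The face of $L_j+M_j$ with normal $u_B$ is the sum of the corresponding faces. By the Brunn--Minkowski inequality its area is at least $\Theta(S_L(B),S_M(B))$. Since $\Theta$ is increasing, concave and $1$-homogeneous, this is at least $\int_B\Theta(p,q)\dd\tau$. The claim follows from the weak convergence $S_{L_j+M_j}\to S_{L+M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
If $\beta=0$ then Theorem \ref{thm:bodies} applies directly, so assume $\beta>0$. We may also assume that $0\in L$. Since $-K\subseteq nK$, it follows from \eqref{eq:diskant} that $h_L\le2n^2\frac{V_1(K,L)}{|K|}h_K$. Using $S_K\le S_L+aS_K$ and H\"older's inequality we get $V_1(K,L)\le|L|+2n^2\beta V_1(K,L)$. Hence
\[
V_1(K,L)\le(1+4n^2\beta)|K|.
\]

Let $\tau=(a/\beta)^{n-1}S_K$ and $\zeta=\int u\dd\tau$. Then $\int h_K\dd\tau=n|K|$, and $h_K(-\zeta)\le nh_K(\zeta)\le n^2|K|$. By Theorem \ref{thm:minkowski} there is a body $M$ with
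\[
S_M=S_K+\tau+|\zeta|\delta_{-\zeta/|\zeta|},
\]
where the last term is omitted if $\zeta=0$. We have $V_1(M,K)\le(n+2)|K|$, so Minkowski's inequality gives
\[
V_1(K,M)\le|M|\le(n+2)^{\frac n{n-1}}|K|\le4n^2|K|.
\]

Now put $L'=L+\beta M$. By Lemma \ref{lem:local} we have $S_{L'}\ge\Theta(1-a,a^{n-1})S_K\ge S_K$. Moreover,
\[
\frac{|L'|}{|K|}\le\left(\frac{V_1(K,L')}{|K|}\right)^n\le(1+8n^2\beta)^n\le e^{8n^3\beta}.
\]
Since $L'$ contains a translate of $L$, the result follows from Theorem \ref{thm:bodies}.
\end{proof}

\begin{example}
Let $K=\{x\in[-1,1]^n:|\sum x_i|\le n-d\}$ for a small $d>0$, and let $L$ be the dilate of $[-1,1]^n$ with the same volume. We may take $a=1$ at the normals of the two small facets of $K$, and $a=0$ elsewhere. The $L^p$ norm of $a$ is then of order $d^{(n-1)/p}$, while the smallest dilate of $K$ containing a translate of $L$ has ratio $1+d/n+o(d)$. So no linear estimate is possible for $p<n-1$.
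\end{example}

\section{The best exponent}\label{sec:kappa}

We now prove Theorem \ref{thm:kappa}. The main step is a four dimensional example:

\begin{prop}\label{prop:example}
There exist origin-symmetric convex bodies $K,L\subseteq\RR^4$ such that $S_K\le S_L$ and $|L|>|K|$, but $L\not\subseteq\frac{|L|}{|K|}K$.
\end{prop}

\begin{proof}
For a function $h$ on $\Sph^2$ write $R_h=\nabla^2h+h\cdot\mathrm{Id}$. The function
\[
G(u)=\frac1{4\pi}\left(1-u_3\operatorname{artanh}u_3\right)
\]
satisfies $(\Delta+2)G=\frac12(\delta_{e_3}+\delta_{-e_3})$. Set $\Gamma=G+\frac3{8\pi}$. We first find a smooth odd function $p$ with
\begin{equation}\label{eq:p}
\int_{\Sph^2}\Gamma\det R_p>0.
\end{equation}
If $p$ vanishes near the poles, then the symmetry of mixed volumes and an integration by parts give
\[
\int\Gamma\det R_p=\frac12\int\left(p^2\tr R_\Gamma-\ip{(\cof R_\Gamma)\nabla p}{\nabla p}\right).
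\]
The eigenvalue of $R_\Gamma$ along the meridians is $\frac1{4\pi}\left(\frac32-\frac1{1-u_3^2}\right)$. This is also the eigenvalue of $\cof R_\Gamma$ along the parallels, and it is negative when $u_3^2>\frac13$. Let $\omega$ denote the longitude and take $p=\zeta(u_3)\cos(k\omega)$, where $\zeta\not\equiv0$ is smooth, even and compactly supported in $\{\frac13<u_3^2<1\}$. For a large odd $k$ the function $p$ is odd and satisfies \eqref{eq:p}. Write $I=\int\det R_p$.

Given an even function $h$ which is $C^2$-close to a positive constant, $0<a\le1$ and a small $\eps>0$, consider the origin-symmetric body
\[
K(h,a)=\left\{(x,t)\in\RR^3\times[-a,a]:\ip xu\le h(u)+\eps tp(u)\text{ for all }u\in\Sph^2\right\}.
\]
Its section at height $t$ has support function $h+\eps tp$. Integrating in $t$ we find that
\[
|K(h,a)|=\frac{2a}3\int h\left(\det R_h+a^2\eps^2\det R_p\right).
\]
Apart from the two horizontal facets, its surface area measure is the push-forward of
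\[
2a\left(\det R_h+\frac{a^2\eps^2}3\det R_p\right)\sqrt{1+\eps^2p^2}\,\dd u
\]
under the map $u\mapsto(u,-\eps p)/\sqrt{1+\eps^2p^2}$, which depends neither on $h$ nor on $a$.

Put $\eta=\frac{\eps^2}3\left(1-\frac1{64}\right)$. The operator $\Delta+2$ is an isomorphism from even $C^{2,\alpha}$ functions to even $C^\alpha$ functions. By the inverse function theorem, the equation $\det R_h=1+\eta\det R_p$ has an even solution $h=1+\eta\chi+O(\eta^2)$, where $(\Delta+2)\chi=\det R_p$. In particular $\int\chi=I/2$ and $\chi(e_3)=\int G\det R_p$.

Define $K=K(1,1)$ and $L=K(2h,\frac14)$. By the choice of $h$ the lateral parts of $S_K$ and $S_L$ coincide, while the horizontal facets of $L$ are about $8$ times larger than those of $K$. So $S_K\le S_L$. The volumes are
\[
|K|=2\left(\frac{4\pi}3+\frac{\eps^2}3I\right),\qquad|L|=4\left(\frac{4\pi}3+\frac\eta2I+\frac{\eps^2}{192}I\right)+O(\eta^2),
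\]
and hence $|L|/|K|=2\left(1-\frac3{8\pi}\eta I\right)+O(\eta^2)$. The sections of $K$ and $L$ at height $0$ have support functions $1$ and $2h$, and by \eqref{eq:p}
\[
2h(e_3)-\frac{|L|}{|K|}=2\eta\int\Gamma\det R_p+O(\eta^2)>0
\]
for small $\eps$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
In the plane $S_K$ is additive in $K$, so $S_K\le S_L$ means that $L=K+M$ for a compact convex set $M$. By \eqref{eq:diskant}, which extends to such sets by continuity, a translate of $L$ lies in $\left(1+2V_1(K,M)/|K|\right)K$. This factor is at most $|L|/|K|$, so $\kappa_2=1$.

For $n\ge4$ take $K$ and $L$ from Proposition \ref{prop:example}. Write $\rho=|L|/|K|>1$, and choose $\theta>1$ with $L\not\subseteq\theta\rho K$. Set $r=\rho^{3/(n-1)}$ and
\[
K'=K\times[-1,1]^{n-4},\qquad L'=r\left(\rho^{-1}L\times[-1,1]^{n-4}\right).
\]
Since $r^{n-1}\rho^{-3}=1$, we have $S_{K'}\le S_{L'}$ and $|L'|/|K'|=r$. On the other hand $L'\not\subseteq\theta rK'$, and by symmetry the same is true for every translate of $L'$. Hence $r^{\kappa_n}\ge\theta r$, that is,
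\[
\kappa_n\ge1+\frac{\log\theta}{3\log\rho}(n-1).\qedhere
\]
\end{proof}

The example relies on the fact that the surface area measure of a three dimensional section is not linear in the section, so it has no analogue in $\RR^3$. In the upper bound, the loss of a factor of order $n$ in Proposition \ref{prop:green} comes entirely from \eqref{eq:chi}. We are left with two questions:

\begin{problem}
Is $\kappa_3=1$? Is $\kappa_n\le Cn$ for an absolute constant $C$?
\end{problem}

\end{document}
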